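\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\dashind}{-Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\widehat h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The uniqueness property for arbitrary $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Necessary and sufficient conditions are given for the Cuntz--Krieger uniqueness theorem to hold in a relative Cuntz--Pimsner algebra, with no assumption on the correspondence or its coefficient algebra. Topological freeness of the dual graph is always sufficient. It is necessary in the separable and Type I cases, but not in general, even for automorphisms of simple $C^*$-algebras. Criteria for gauge invariance of all ideals and for simplicity follow.
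\end{abstract}
\maketitle

\section*{Introduction}
Kwa\'sniewski \cite{Kw} proved that every faithful covariant representation of a Hilbert bimodule $X$ over $A$ generates a copy of the crossed product $A\rtimes_X\Z$ of \cite{AEE}, provided that the partial homeomorphism of $\widehat A$ dual to $X$ is topologically free. The converse holds if $A$ has an essential ideal which is separable or of Type I \cite{KM18}. For arbitrary $A$, this uniqueness property is equivalent to Kishimoto's condition for all tensor powers of $X$, see \cite[Thm.~C]{KM26}, which rests on \cite{GU} and extends the classical results of \cite{Kis81}, \cite{OP}. When $X$ is only a $C^*$-correspondence, these theorems apply to the core of the relative Cuntz--Pimsner algebra $\OO(J,X)$. The core is an inductive limit, and the difficulty is to find a criterion in terms of $X$ itself. This was done for topological graphs by Katsura \cite{Kat1}. Carlsen, Kwa\'sniewski and Ortega \cite{CKO} obtained sufficient conditions in general, and showed that if the ideal $\langle X,JX\rangle$ is liminal, then uniqueness is equivalent to topological freeness of a dual graph, and also to an algebraic condition called acyclicity. Ery\"uzl\"u Paulovicks and Tomforde \cite{ET} gave another sufficient condition, and recorded as open the problem of finding one that is both necessary and sufficient. Simplicity of $\OO_X$ was characterized for full, faithful correspondences over unital algebras by Schweizer \cite{Sch}, and for full, faithful, non-degenerate, countably generated correspondences over $\sigma$-unital algebras by Mukohara and Suzuki \cite{MSu}.

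Here we solve the uniqueness problem for every $X$, $A$ and $J$ (Theorem \ref{main}). The only obstruction is an ideal of $A$ on which $X$ restricts to an equivalence bimodule, some power of which violates Kishimoto's condition. It follows that the theorem of \cite{Kw} holds for all correspondences, and that its converse holds for all separable ones. We also show, without additional set-theoretic axioms, that the converse fails for some automorphism of a simple $C^*$-algebra (Theorem \ref{example}). As corollaries we determine when all ideals in $\OO(J,X)$ are gauge invariant and when $\OO_X$ is simple.

\subsubsection*{Conventions} A product of subspaces means the closed linear span of products. Ideals are closed and two-sided, and hereditary subalgebras are non-zero $C^*$-subalgebras. Their spectra and pure state spaces $P(\cdot)$ are viewed as subsets of those of the ambient algebra. For a closed subspace $Y$ of a $C^*$-algebra $B$, we write $Y^{**}$ for its weak$^*$ closure in $B^{**}$; recall that $\dist(b,Y^{**})=\dist(b,Y)$ for $b\in B$. States and representations are extended normally to biduals. For a $C^*$-subalgebra $C\subset B$ we denote by $p_C$ the unit of $C^{**}$ and by $q_\sigma\in C^{**}$ the support of $\sigma\in P(C)$. The $q_\sigma$ are exactly the minimal projections in $C^{**}$. The states of $B$ extending $\sigma$ are those with $\omega(q_\sigma)=1$. They form a compact convex set whose extreme points are pure.

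\section{$C^*$-correspondences, their algebras and dual graphs}

Let $X$ be a $C^*$-correspondence over $A$, with left action $\phi$, and let $\phi_n$ be the left action on $X^{\otimes n}$. We fix an ideal $J$ contained in $J_X=\phi^{-1}(\K(X))\cap(\ker\phi)^\perp$. The \emph{ideal of covariance} of an injective representation $(\pi_A,\pi_X)$ of $X$ is
$$
\{a\in A:\pi_A(a)\in\pi_X(X)\pi_X(X)^*\}.
$$
It is contained in $J_X$ \cite[Prop.~3.3]{Kat2}. The relative Cuntz--Pimsner algebra $B=\OO(J,X)$ of \cite{MS} is generated by an injective representation with ideal of covariance $J$, and every other such representation integrates to $B$. By the gauge-invariant uniqueness theorem, the integrated form is faithful if its kernel is invariant under the gauge action $\gamma$ of $\T$, see \cite[Sec.~11]{Kat3}. As usual $\OO_X=\OO(J_X,X)$.

\begin{definition}[\cite{CKO}]
The pair $(X,J)$ has the \emph{uniqueness property} if every injective representation of $X$ with ideal of covariance $J$ integrates to a faithful representation of $\OO(J,X)$.
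\end{definition}

We regard $X_0=A$, $X_n=X^{\otimes n}$ and $K_n=X_nX_n^*\cong\K(X^{\otimes n})$ as subspaces of $B$. Then $F_m=K_0+\dots+K_m$ is a $C^*$-algebra, and the core $F=B^\gamma$ is the closure of $\bigcup_m F_m$. The spectral subspaces of $\gamma$ are $B_n=X_nF$ and $B_{-n}=B_n^*$, $n\geq0$. We have
\begin{equation}\label{rules}
X_m^*X_{m+n}\subset X_n,\qquad F_mX_m\subset X_m,\qquad X_n^*F_{m+n}X_n\subset F_m,\qquad A\cap K_{m+1}\subset J.
\end{equation}
For the last inclusion, note that an approximate unit of $K_1$ is also one for $K_{m+1}$. As $K_1A\subset K_1$, we get $A\cap K_{m+1}\subset A\cap K_1=J$.

\begin{lemma}\label{core}
The pair $(X,J)$ has the uniqueness property if and only if $N\cap F\neq0$ for every non-zero ideal $N$ in $B$.
\end{lemma}
\begin{proof}
If $N\cap F=0$, the representation of $X$ in $B/N$ is injective with ideal of covariance $J$. Conversely, if $N$ is the kernel of the integrated form of such a representation, the gauge-invariant uniqueness theorem shows that the ideal generated by $N\cap F$ is zero.
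\end{proof}

The following graph was introduced in \cite{CKO} for algebras of Type I.

\begin{definition}
The \emph{graph dual to} $X$ has vertex set $\widehat A$. The number of edges from $[\pi]$ to $[\rho]$ is the dimension of the space of intertwiners from $\rho$ to the representation $X\dashind\pi$ of $A$ on $X\otimes_\pi H_\pi$. A cycle has \emph{no entrances} if each of its vertices receives exactly one edge. The graph is \emph{topologically free on} $\widehat J$ if, for each $n\geq1$, the set of vertices of those cycles of length $n$ which lie in $\widehat J$ and have no entrances has empty interior.
\end{definition}

We will study this graph through compressions by minimal projections. The next lemma is a standard consequence of excision.

\begin{lemma}\label{excision}
Let $C\subset B$ be a $C^*$-subalgebra, $\sigma\in P(C)$, and $b$ an element of the unitization of $B$. Put $C_\sigma=\{a\in C^+:\|a\|=\sigma(a)=1\}$.
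\begin{itemize}
\item[(a)] $\|q_\sigma bq_\sigma\|=\inf\{\|aba\|:a\in C_\sigma\}$, and this is an upper semicontinuous function of $\sigma$.
\item[(b)] For $\varepsilon>0$ there is a hereditary subalgebra $D\subset C$ with $q_\sigma\leq p_D$ and $\|p_Dbp_D\|\leq\|q_\sigma bq_\sigma\|+\varepsilon$.
\item[(c)] The sets $\{\psi\in P(C):\psi(a)>t\}$, where $a\in C_\sigma$ and $0<t<1$, form a neighbourhood base at $\sigma$. Such a set contains $P(D)$, where $D$ is the hereditary subalgebra generated by $(a-t)_+$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Prop.~2.2]{AAP} there is a net $(a_\lambda)$ in $C_\sigma$ decreasing to $q=q_\sigma$. When continuous functions on a compact space decrease, their maxima converge to the maximum of the limit. Applying this first to the quasi-states of $B$ and then to the extensions of $\sigma$, we get
$$
\lim_\mu\lim_\lambda\|a_\lambda^{1/2}ba_\mu^{1/2}\|=\lim_\mu\|qba_\mu^{1/2}\|=\|qbq\|.
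$$
These norms decrease in both indices, so $\|a_\lambda^{1/2}ba_\lambda^{1/2}\|\to\|qbq\|$. Since $aq=q$ for $a\in C_\sigma$, the formula in (a) follows. If $a\in C_\sigma$ and a projection $r$ satisfies $rar\geq(1-\delta)r$, then $\|r-ar\|\leq\sqrt\delta$, so
$$
\|rbr\|\leq\|aba\|+2\sqrt\delta\,\|b\|.
$$
Taking $r=q_\psi$ gives semicontinuity. Taking $r=1_{(1-\delta,1]}(a)$ gives (b). Taking $r=q_\psi$, $a=a_\lambda^{1/2}$ and $b=c-\sigma(c)1$, for finitely many $c\in C$, gives (c).
\end{proof}

We call a minimal projection $q\in A^{**}$ \emph{$n$-periodic} if $qX_n^{**}q$ contains a unitary $u_q$ of $qB^{**}q$. In that case $qX_n^{**}q=\C u_q$, because $u_q^*X_n^{**}q\subset qA^{**}q=\C q$. For any minimal $q\in A^{**}$ and $x\in X_n$, the element $qxq$ is a multiple of a partial isometry with initial projection $q$. Hence, for $c>0$,
\begin{equation}\label{test}
qxqx^*q\geq c^2q\quad\Longleftrightarrow\quad q\text{ is $n$-periodic and }\|qxq\|\geq c.
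\end{equation}

\begin{lemma}\label{periodic}
\begin{itemize}
\item[(a)] If $[\rho]$ is a vertex of a cycle of length $n$ in $\widehat J$ without entrances, then every minimal projection $q\in A^{**}$ with $\rho(q)\neq0$ is $n$-periodic.
\item[(b)] Let $D\subset A$ be a hereditary subalgebra such that all minimal projections in $D^{**}$ are $n$-periodic. Then $D\subset X_nDX_n^*$, and $X_n^*WX_n=W$ for every ideal $W\subset ADA$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let the unique edge ending at $[\rho]$ start at $[\pi]$, and let $q'\in A^{**}$ be minimal with $\pi(q')\neq0$. We have $q\in J^{**}\subset K_1^{**}$. The irreducible representations of $K_1$ are the non-zero representations $X\dashind\pi'$, $[\pi']\in\widehat A$, and the rank of $q$ in $X\dashind\pi'$ is the number of edges from $[\pi']$ to $[\rho]$. Thus exactly one pure state of $K_1$ takes the value $1$ at $q$. By the Krein--Milman theorem only one state does, so $qK_1^{**}q=\C q$. Since $q$ is non-zero in $X\dashind\pi$, we have $qXq'\neq0$. An element $v\in qXq'$ of norm one then satisfies $vv^*=q$ and $v^*v=q'$. The product of such partial isometries around the cycle is the required unitary.

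(b) The space $G=X_nDX_n^*$ is an ideal in $F_n$. If $D\not\subset G$, some $\sigma\in P(D)$ extends to a state of $F_n$ vanishing on $G$. This is impossible, since $q=q_\sigma$ satisfies $q=u_qqu_q^*\in G^{**}$. So $L=ADA$ is contained in $X_nLX_n^*$, whence $X_n^*LX_n\subset L$. On the other hand $q=u_q^*qu_q$ shows that no pure state of $D$ vanishes on the ideal $X_n^*LX_n$. Hence $X_n^*LX_n=L$. For a non-zero ideal $W\subset L$ apply this to $D\cap W$, which generates $W$.
\end{proof}

\section{The main theorem and its consequences}

For an ideal $I$ in $A$ put $X(I)=\langle X,IX\rangle$; then $IX\subset X\cdot X(I)$. The ideal $I$ is \emph{positively invariant} if $X(I)\subset I$. Let $J_\infty$ be the largest positively invariant ideal contained in $J$. Since $J_\infty\subset J_\infty K_1J_\infty\subset XJ_\infty X^*$, we have $J_\infty\subset K_n$ for all $n$. Therefore
\begin{equation}\label{norms}
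\|\phi_n(d)-\Theta_{xd,x}\|=\|d-xdx^*\|,\qquad d\in J_\infty,\ x\in X^{\otimes n},
\end{equation}
where $\Theta_{x,y}=x\langle y,\cdot\rangle$.

\begin{definition}
A non-zero ideal $I\subset J$ is \emph{reversible} if $IX$ is an $I$-$I$ equivalence bimodule, that is, $X(I)=I$ and the left action maps $I$ onto $\K(IX)$. A Hilbert bimodule $M$ over $I$ satisfies \emph{Kishimoto's condition} if
$$
\inf\{\|axa\|:a\in D^+,\ \|a\|=1\}=0
$$
for every $x\in M$ and every hereditary subalgebra $D\subset I$, cf. \cite{Kis81}, \cite{KM18}.
\end{definition}

Inside $B$, reversibility reads $X^*IX=I=IK_1I$. It implies $(IX)^{\otimes n}=IX_n$ and $IK_nI=I$ for all $n$, and so $IBI=I\rtimes_{IX}\Z$.

By a \emph{subcorrespondence} $(A',X')$ we mean a $C^*$-subalgebra $A'\subset A$ and a closed $A'$-subbimodule $X'\subset X$ with $\langle X',X'\rangle\subset A'$. We denote by $J'$ the ideal of all $a\in A'\cap J$ such that $\phi(a)$ is in the closed span of $\{\Theta_{x,y}:x,y\in X'\}$. This is the ideal of covariance of the inclusion of $X'$ in $B$. Hence $C^*(A',X')=\OO(J',X')$.

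\begin{theorem}\label{main}
Let $X$ be a $C^*$-correspondence over a $C^*$-algebra $A$ and let $J\subset J_X$ be an ideal. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $(X,J)$ has the uniqueness property;
\item[(ii)] $(IX)^{\otimes n}$ satisfies Kishimoto's condition for every reversible ideal $I\subset J$ and every $n\geq1$;
\item[(iii)] for every $n\geq1$, $x\in X^{\otimes n}$ and hereditary subalgebra $D\subset J_\infty$,
$$
\sup\{\|\phi_n(d)-\Theta_{xd,x}\|:d\in D^+,\ \|d\|\leq1\}\geq1;
$$
\item[(iv)] every countable subset of $A\cup X$ lies in a separable subcorrespondence $(A',X')$ whose dual graph is topologically free on $\widehat{J'}$.
\end{itemize}
They are implied by the condition
\begin{itemize}
\item[(v)] the graph dual to $X$ is topologically free on $\widehat J$,
\end{itemize}
and they are equivalent to it if $J$ has an essential ideal which is separable or of Type I.
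\end{theorem}

\begin{remark}
If $X$ is a Hilbert bimodule and $J=J_X$, then $B=A\rtimes_X\Z$ and the dual graph is the graph of the dual partial homeomorphism. In this case (v)$\Rightarrow$(i) is the main theorem of \cite{Kw}, and (i)$\Leftrightarrow$(ii) is a form of \cite[Thm.~C]{KM26}. Our proof uses neither result. Condition (iii) is an analogue of the condition $\sup\|d-\alpha(d)\|=1$ considered in \cite{OP} for an automorphism $\alpha$.
\end{remark}

The hypothesis in the last part of Theorem \ref{main} cannot be omitted, even for minimal systems.

\begin{theorem}\label{example}
There are a simple unital $C^*$-algebra $A$ and an automorphism $\alpha$ of $A$ such that $A\rtimes_\alpha\Z$ is simple, although $[\pi\circ\alpha]=[\pi]$ for every irreducible representation $\pi$ of $A$.
\end{theorem}

We turn to the ideal structure. By \cite[Prop.~11.9]{Kat3}, the gauge invariant ideals in $\OO(J,X)$ correspond bijectively to the pairs of ideals $(I,I')$ in $A$ such that
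\begin{equation}\label{pairs}
X(I)\subset I,\qquad I+J\subset I',\qquad I'/I\subset J_{X/XI}.
\end{equation}
The corresponding quotients are the algebras $\OO(I'/I,X/XI)$.

\begin{corollary}[ideal lattice]
All ideals in $\OO(J,X)$ are gauge invariant, and so are parametrized by the pairs \eqref{pairs}, if and only if $(X/XI,I'/I)$ satisfies \textup{(ii)} for every such pair.
\end{corollary}
\begin{proof}
Let $N$ be an ideal in $B$ and let $N_0$ be the gauge invariant ideal generated by $N\cap F$. Then $N/N_0$ meets the core of $B/N_0$ trivially. So $N=N_0$ if the pair defining $B/N_0$ has the uniqueness property. Conversely, if a non-zero ideal in $\OO(I'/I,X/XI)$ meets the core trivially, then neither it nor its preimage in $B$ is gauge invariant. Now apply Lemma \ref{core} and Theorem \ref{main}.
\end{proof}

Following \cite{CKO}, we call $X$ \emph{$J$-acyclic} if $(IX)^{\otimes n}\not\cong I$ for all $n\geq1$ and all non-zero positively invariant ideals $I\subset J$. We call $X$ \emph{minimal} if $0$ and $A$ are the only positively invariant ideals $I$ containing $\{a\in J_X:aX\subset XI\}$. This holds exactly when $\OO_X$ has no non-trivial gauge invariant ideals \cite[Thm.~8.6]{Kat3}.

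\begin{corollary}[acyclicity and simplicity]
Let $X$ be any $C^*$-correspondence over $A\neq0$.
\begin{itemize}
\item[(a)] $\OO_X$ is simple if and only if $X$ is minimal and $J_X$-acyclic.
\item[(b)] If $J$ has an essential ideal of Type I, then $(X,J)$ has the uniqueness property if and only if $X$ is $J$-acyclic.
\end{itemize}
\end{corollary}
\begin{proof}
In (a) we put $J=J_X$. By Lemma \ref{core}, $\OO_X$ is simple if and only if $X$ is minimal and $(X,J)$ has the uniqueness property. That uniqueness forces acyclicity is known from \cite{CKO}. It also follows from (iii): if $\theta\colon I\to IX_n$ is an isomorphism and $e\in I^+$ acts as a unit on a hereditary subalgebra $D$, then $x=\theta(e)$ satisfies $xdx^*=d$ for $d\in D$.

Suppose that uniqueness fails, and that $X$ is minimal in case (a). Choose a reversible $I$ violating (ii) and put $M=IX$. We claim that $LX_n\cong L$ for some $n\geq1$ and some non-zero ideal $L\subset I$; in the language of \cite{KM18}, some $M^{\otimes n}$ is not purely outer. In case (b) this holds because, over an algebra with an essential ideal of Type I, pure outerness is equivalent to Kishimoto's condition \cite[Thm.~8.1]{KM18}. In case (a), $I\rtimes_M\Z=IBI$ is a full hereditary subalgebra of $B$. So it is not simple and has no non-trivial gauge invariant ideals. The claim follows because the crossed product by a minimal Hilbert bimodule with purely outer powers is simple \cite[Sec.~9]{KM18}.

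Let $\h$ be the homeomorphism of $\widehat I$ dual to $M$. Then $\h^n$ is the identity on $\widehat L$. Take a non-empty intersection of as many of the sets $\h^j(\widehat L)$, $j\in\Z/n$, as possible. After a translation it is $\widehat W$ for an ideal $W\subset L$, and its translates are pairwise equal or disjoint. Their union is the spectrum of a positively invariant ideal $I_0$, a finite direct sum of ideals $W_k=X_k^*WX_k$. Since
$$
W_kX_n\cong(WX_k)^*\otimes WX_n\otimes WX_k\cong W_k,
$$
we get $(I_0X)^{\otimes n}\cong I_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We call $(D,x)$ an \emph{obstruction of length} $n\geq1$ if $D\subset A$ is a hereditary subalgebra, $x\in X_n$, and there is $c>0$ such that every minimal projection $q\in D^{**}$ is $n$-periodic and satisfies $\|qxq\|\geq c$. We will show that each of (i)--(iii) is equivalent to the absence of obstructions.

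The first lemma starts from the state extension argument of \cite{AS} and \cite{Kw}, and then descends from the core to $A$.

\begin{lemma}\label{descent}
If \textup{(i)} fails, then there is an obstruction.
\end{lemma}
\begin{proof}
Let $N\neq0$ be an ideal with $N\cap F=0$. Take $b\in N^+$ whose average $b_0\in F$ over the gauge action has norm one. Take a Fej\'er mean $\sum_{|k|\leq l}b_k$, $b_k=b_{-k}^*\in B_k$, at distance less than $1/4$ from $b$. Every $\psi\in P(F)$ extends to a state $\omega$ of $B$ vanishing on $N$. If $\psi(b_0)>1/2$, then
$$
2\sum_{k=1}^l\|q_\psi b_kq_\psi\|\geq\Big|\sum_{k\neq0}\omega(b_k)\Big|>\frac14 .
$$
So a non-empty open subset of $P(F)$ is covered by the finitely many closed sets $\{\psi:\|q_\psi b_kq_\psi\|\geq1/(8l)\}$, $1\leq k\leq l$. One of them, say with $k=n$, contains a non-empty open set $\Omega$. Fix $\psi_0\in\Omega$. By Lemma \ref{excision}(c) and approximation, there are $m\geq1$, $c>0$, $t\in[1/2,1)$, $y\in X_nF_m$ and a positive contraction $f\in F_m$ such that $\psi_0(f)>t$ and
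\begin{equation}\label{open}
\|q_\psi yq_\psi\|\geq2c\qquad\text{whenever }\psi\in P(F)\text{ and }\psi(f)>t.
\end{equation}

As $q_{\psi_0}$ is minimal in $F^{**}$, the element $q_{\psi_0}yq_{\psi_0}$ is a non-zero multiple of a unitary $u$ of $q_{\psi_0}B^{**}q_{\psi_0}$. We have $u^m\in B_{nm}^{**}$ and $B_{nm}\subset K_mB$, so $q_{\psi_0}\leq p_{K_m}$. Hence $\|efe\|>t$ for some positive contraction $e\in K_m$. Since $K_m$ acts isometrically on $X_m$, there is a contraction $\xi\in X_m$ with $\|\xi^*f\xi\|>t$. By \eqref{rules},
$$
a=\xi^*f\xi\in A,\qquad x=\xi^*y\xi\in X_n.
$$
Let $D$ be the hereditary subalgebra of $A$ generated by $(a-t)_+$.

Let $\psi\in P(F)$ satisfy $r=q_\psi\leq p_D$. Then $\psi(a)>t$ and $s=\psi(\xi^*\xi)\in(t,1]$. The element $v=s^{-1/2}\xi r$ satisfies $v^*v=r$ and $v^*F^{**}v=\C r$. So $vv^*$ is a minimal projection in $F^{**}$. Its pure state $s^{-1}\psi(\xi^*\cdot\xi)$ exceeds $t$ at $f$. By \eqref{open},
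$$
\|rxr\|=s\|v^*yv\|=s\|vv^*yvv^*\|\geq c,\qquad\text{and so}\qquad rxrx^*r\geq c^2r.
$$

Now let $\sigma\in P(D)$ and $q=q_\sigma$, and let $(a_\lambda)\subset D$ decrease to $q$. If $\psi\in P(F)$ extends $\sigma$, then $q_\psi\leq q\leq a_\lambda$, and the last inequality gives $\psi(xa_\lambda x^*)\geq c^2$. By the Krein--Milman theorem this holds for all states of $F$ extending $\sigma$. Thus $qxa_\lambda x^*q\geq c^2q$. Passing to the limit and using \eqref{test}, we see that $(D,x)$ is an obstruction.
\end{proof}

The next lemma is the main step. Its use of convexity of the numerical range follows \cite{Kis81}. A near-inclusion argument like the one proving (c) appears in \cite{MSu}, for corners and minimal correspondences.

\begin{lemma}\label{rigidity}
Suppose there is an obstruction of length $n$, and let $0<\eta<1/17$. Then there is an obstruction $(D,x)$ of length $n$ with the following properties, where $p=p_D$, $y=pxp$, and $z$ is the atomic central projection of $D^{**}$.
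\begin{itemize}
\item[(a)] $\|qxq\|\geq1-\eta$ for all minimal $q\in D^{**}$, and $\|yz-U\|\leq\eta$ for a unitary $U$ of $zB^{**}z$ commuting with $D$.
\item[(b)] $\|d-ydy^*\|\leq7\eta\|d\|$ for all $d\in D^{**}$.
\item[(c)] $DFD=D$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\varepsilon=\eta^2/2$. Start with any obstruction and let $s>0$ be the infimum of $\|qxq\|$ over minimal $q\in D^{**}$. By Lemma \ref{excision}(b) we may shrink $D$ so that $\|pxp\|\leq s/(1-\varepsilon)$. After rescaling $x$ we have
$$
\|y\|\leq1,\qquad\|qxq\|\geq1-\varepsilon\quad\text{for all minimal }q\in D^{**}.
$$

(a) Write $z=\sum z_\pi$, where $[\pi]\in\widehat D$ and $z_\pi D^{**}=\B(H_\pi)$. Choose matrix units $e_{ij}$ in $\B(H_\pi)$ and put
$$
U_\pi=\sum_ie_{i1}u_{e_{11}}e_{1i}\in X_n^{**}.
$$
This is a unitary of $z_\pi B^{**}z_\pi$ commuting with $D^{**}$. The operator $T=U_\pi^*y$ belongs to $z_\pi A^{**}p=\B(H_\pi)$, and $\|qTq\|=\|qxq\|\geq1-\varepsilon$ for every rank one projection $q$. So the numerical range of $T$, which is convex, misses the open disc of radius $1-\varepsilon$ about $0$. Multiplying $U_\pi$ by a scalar, we arrange that $\re T\geq(1-\varepsilon)z_\pi$. Then $U=\sum U_\pi$ satisfies
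$$
(yz-U)^*(yz-U)=zy^*yz+z-2\re(U^*y)\leq2\varepsilon z.
$$

(b) We first show that for $d_1,\dots,d_r\in D$ with $\sum d_id_i^*\leq p$,
\begin{equation}\label{row}
\text{the row }w=(d_iy-yd_i)_{i=1}^r\text{ has norm at most }2\eta.
\end{equation}
Below, products of a row with a single operator are taken entrywise. Since $z$ and $U$ commute with $D$, (a) gives $\|wz\|\leq2\eta$. For a positive contraction $e\in D$, the row $ewe$ has entries in $DX_nD$, so $(ewe)^*(ewe)\in M_r(D)$. Multiplication by $z$ is isometric on $M_r(D)$. Hence $\|ewe\|=\|ewez\|\leq2\eta$. Letting $e$ increase to $p$ proves \eqref{row}.

Next we show that
\begin{equation}\label{onto}
yy^*\geq(1-5\eta)p.
\end{equation}
Let $\sigma\in P(D)$ and $q=q_\sigma$. Choose $e\in D^+$ with $\|e\|=\sigma(e)=1$. By \eqref{test} we have $(1-\varepsilon)^2q\leq qxex^*q\leq q$. Lemma \ref{excision}(b), applied to $1-xex^*$, yields a hereditary subalgebra $E_\sigma\subset D$ whose unit $p_\sigma\in D^{**}$ satisfies
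$$
q\leq p_\sigma,\qquad p_\sigma yy^*p_\sigma\geq p_\sigma xex^*p_\sigma\geq(1-\eta)p_\sigma .
$$
The subalgebras $E_\sigma$ generate $D$ as an ideal. So the elements $h(1+h)^{-1}$, where $h$ runs over finite sums $\sum c_ic_i^*$ with $c_i\in DE_{\sigma_i}$, form an approximate unit of $D$. Such an element equals $\sum d_id_i^*$, where $d_i=(1+h)^{-1/2}c_i$ and $d_i=d_ip_{\sigma_i}$. The rows $(d_iy)$ and $(yd_i)$ are contractions, and they are $2\eta$-close by \eqref{row}. Therefore
$$
(1-\eta)\sum d_id_i^*\leq\sum d_iyy^*d_i^*\leq\sum yd_id_i^*y^*+4\eta p\leq yy^*+4\eta p,
$$
and \eqref{onto} follows in the limit.

Combining \eqref{onto} with \eqref{row} for $r=1$ gives (b) for $d\in D$. Kaplansky's density theorem extends it to $D^{**}$.

(c) Clearly $DF_0D=D$. Assume that $DF_mD=D$ and let $g\in DF_{m+n}D$ be a contraction. By \eqref{rules},
$$
d=y^*gy=px^*gxp\in pF_m^{**}p=D^{**}.
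$$
By \eqref{onto}, $\|g-ydy^*\|=\|g-yy^*gyy^*\|\leq10\eta$. So (b) gives $\|g-d\|\leq17\eta$. Thus $\dist(g,D)\leq17\eta<1$ for all such $g$, and Riesz's lemma gives $DF_{m+n}D=D$. By induction $DFD=D$.
\end{proof}

\begin{lemma}\label{ideal}
If there is an obstruction, then \textup{(i)} fails.
\end{lemma}
\begin{proof}
Let $n$ be its length and put $\kappa=\cos(\pi/2n)$. Apply Lemma \ref{rigidity} with $\eta$ so small that $\kappa+\eta<1-\eta$. For $\sigma\in P(D)$ and $q=q_\sigma$, the element $qxq\in\C u_q$ is normal. By compactness, $\sigma$ has an extension $\omega_\sigma$ to $B$ with $|\omega_\sigma(x)|=\|qxq\|$, and then $|\omega_\sigma(u_q)|=1$. Composing with a gauge automorphism, we may assume that $\omega_\sigma(x)\geq1-\eta$.

Fix $e\in D^+$ of norm one. For $\sigma$ with $\sigma(e)=1$ we have $\omega_\sigma(exe)\geq1-\eta$. Hence
$$
b=\big(\re(exe)-\kappa-\eta\big)_+\in DBD
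$$
is non-zero. We claim that the ideal $N$ generated by $b$ meets $F$ trivially.

Fix any $\sigma\in P(D)$, put $q=q_\sigma$, and let $(\rho,H,\xi)$ be the GNS triple of $\omega_\sigma$. The subspaces $H_k=\overline{\rho(B_k)\xi}$, $k\in\Z$, span $H$. Since $\xi$ is an eigenvector of $\rho(u_q)$ and $\rho(u_q^*)$ with non-zero eigenvalues, $H_{k+n}=H_k$.

Each non-zero $H_k$ is irreducible for $F$. Indeed, $q$ is minimal in $F^{**}$ by Lemma \ref{rigidity}(c). So a norm one element $v\in B_kq$ is a partial isometry, $v^*v=q$, and $vv^*$ is minimal in $F^{**}$. The vector $\rho(v)\xi$ lies in the range of $\rho(vv^*)$, and it is cyclic for $H_k$ because $B_kv^*\subset F^{**}$.

Thus $\rho|_F$ is a direct sum of at most $n$ irreducible representations. Since $D$ is hereditary in $F$, the same is true of the representation of $D$ on $\rho(p)H$. It follows that $\rho(z)=\rho(p)$, and that the unitary $\rho(U)$ on $\rho(p)H$, which commutes with $\rho(D)$, has at most $n$ spectral values. Choose $\zeta\in\T$ with $\re(\zeta^n\rho(U))\leq\kappa$. By Lemma \ref{rigidity}(a),
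$$
\re\rho(\gamma_\zeta(exe))=\re\big(\zeta^n\rho(eye)\big)\leq\kappa+\eta .
$$
So $\rho\circ\gamma_\zeta$ annihilates $N$, and $\sigma$ vanishes on $N\cap D$. As $\sigma$ was arbitrary, $N\cap D=0$.

Finally let $f\in N\cap F$. For $\beta\in B_kD$ we have $\beta^*f^*f\beta\in N\cap DFD=0$. Thus $fBD=0$. Since $N\subset BDB$, we get $fN=0$, and so $f=0$. Lemma \ref{core} completes the proof.
\end{proof}

\begin{lemma}\label{reversible}
If there is an obstruction, then \textup{(ii)}, \textup{(iii)} and \textup{(v)} fail.
\end{lemma}
\begin{proof}
Take $(D,x)$ as in Lemma \ref{rigidity} and put $L=ADA$. Then $LFL=L$. By Lemma \ref{periodic}(b), the ideals $L_j=X^j(L)=X_j^*LX_j$ depend only on $j\in\Z/n$, and $L\subset K_{nl}$ for all $l\geq1$. Hence $L_j\subset J$ by \eqref{rules}.

For $S\subset\Z/n$ put $V_S=\bigcap_{j\in S}L_j$, and choose $S$ of maximal cardinality with $V_S\neq0$. Since $\phi$ is injective on $J$, we have $0\neq X(V_S)\subset V_{S+1}$. So we may assume that $0\in S$. Put $W=V_S\subset L$ and $W_k=X^k(W)\subset V_{S+k}$. By Lemma \ref{periodic}(b), $W_n=W$. Thus
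$$
I=W_0+\dots+W_{n-1}\subset J
$$
satisfies $X(I)=I$. We check that $W_iK_1W_k\subset I$ for $0\leq i\leq k<n$. If $S+i\neq S+k$, then $W_{i+1}W_{k+1}=0$ by maximality of $S$, and
$$
W_iK_1W_k\subset XW_{i+1}W_{k+1}X^*=0.
$$
If $S+i=S+k$, then $W_{k-i}\subset W$. Iterating gives $W=W_{n(k-i)}\subset W_{k-i}$. Hence $W_i=W_k$, and
$$
W_iK_1W_i\subset X_i^*WFWX_i=W_i .
$$
As $I\subset K_1$, we conclude that $IK_1I=I$. So $I$ is reversible, and in particular $I\subset J_\infty$.

Choose a positive contraction $e\in D\cap W$ which acts as a unit on a hereditary subalgebra $D_0\subset D\cap W$, and put $x_0=exe\in IX_n$. Any $a\in D_0^+$ of norm one fixes some minimal projection $q\in D_0^{**}$, so $\|ax_0a\|\geq\|qxq\|\geq1-\eta$. Thus (ii) fails. For $d\in D_0$ we have
$$
\|d-x_0dx_0^*\|=\|e(d-ydy^*)e\|\leq7\eta\|d\|,
$$
so (iii) fails by \eqref{norms}.

Let $\h$ be the homeomorphism of $\widehat I$ dual to the equivalence bimodule $IX$. For $[\rho]\in\widehat I$, an intertwiner from $\rho$ to $X\dashind\pi$ takes values in $IX\otimes_\pi H_\pi$. This space is zero if $[\pi]\notin\widehat I$, and otherwise carries an irreducible representation of class $\h[\pi]$. So $[\rho]$ receives exactly one edge, which starts at $\h^{-1}[\rho]$. If $[\pi]\in\widehat{D_0}$ and $q\in D_0^{**}$ is minimal with $\pi(q)\neq0$, then $qx_0q\neq0$ shows that $q$ is non-zero on $IX_n\otimes_\pi H_\pi$. Hence $\h^n[\pi]=[\pi]$. So the open set $\widehat{D_0}$ consists of vertices of cycles of length $n$ in $\widehat J$ without entrances, and (v) fails.
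\end{proof}

\begin{lemma}\label{converse}
There is an obstruction if \textup{(ii)} or \textup{(iii)} fails. There is also one if \textup{(v)} fails and $J$ has an essential ideal which is separable or of Type I.
\end{lemma}
\begin{proof}
Let (ii) fail for $x\in IX_n$ and $D\subset I$. By Lemma \ref{excision}(a), $\|qxq\|\geq c>0$ for all minimal $q\in D^{**}$. Since $IK_nI=I$, we have $qxqx^*q\in qI^{**}q=\C q$. So \eqref{test} applies.

Let (iii) fail, with supremum $\kappa<1$. Using \eqref{norms} and a net in $D$ decreasing to a minimal projection $q$, we get $\|q-xqx^*\|\leq\kappa$. Hence $qxqx^*q\geq(1-\kappa)q$, and \eqref{test} applies again.

Let (v) fail for cycles of length $n$, under the stated hypothesis. Every non-zero algebra of Type I contains a commutative hereditary subalgebra. So by Lemma \ref{periodic}(a) there is a $\sigma$-unital hereditary subalgebra $D\subset J$, either separable or commutative, such that all minimal $q\in D^{**}$ are $n$-periodic. Let $h\in D$ be strictly positive. By Lemma \ref{periodic}(b) there is a sequence $x_i\in DX_nD$ such that $h$ lies in the closed span of the elements $x_ix_j^*$. Let $(d_j)$ be a dense sequence in $D$ in the separable case, and let $d_j=h$ in the commutative case.

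Let $q\in D^{**}$ be minimal. Since $qh\neq0$, we have $qx_i\neq0$ for some $i$. Then $qx_i=u_qt$ with $0\neq t=u_q^*x_i\in qD^{**}$. In both cases $td_jq\neq0$ for some $j$, and so $qx_id_jq\neq0$. Thus the Baire space $P(D)$ is the union of the countably many closed sets
$$
\{\sigma:\|q_\sigma x_id_jq_\sigma\|\geq1/k\},\qquad i,j,k\geq1.
$$
One of them has non-empty interior. By Lemma \ref{excision}(c) it contains $P(D')$ for a hereditary subalgebra $D'\subset D$, and $(D',x_id_j)$ is an obstruction.
\end{proof}

Lemmas \ref{descent}--\ref{converse} prove all the assertions of Theorem \ref{main} that do not involve (iv). In particular, (iv) says that every countable subset of $B$ lies in a subalgebra $B'=\OO(J',X')$, where $(A',X')$ is separable and $(X',J')$ has the uniqueness property. If this holds, a non-zero ideal in $B$ meets some such $B'$, and hence meets its core $B'\cap F$. So (iv) implies (i).

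Conversely, assume (i). Starting with a given countable set, choose increasing subalgebras $B^1\subset B^2\subset\cdots$ generated by separable subcorrespondences, and countable dense sets $S_k\subset(B^k)^+$, as follows. For $b\in S_k$ and rational $0<t<\|b\|$, the ideal of $B$ generated by $(b-t)_+$ contains a non-zero element of $F$. We require that the ideal of $B^{k+1}$ generated by $(b-t)_+$ contain one too. This involves only countably many elements of $B$. The closure $B'$ of $\bigcup B^k$ is generated by a separable subcorrespondence. A non-zero ideal in $B'$ meets some $B^k$, so it contains one of the elements $(b-t)_+$, and hence meets $F$. This proves (iv) and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{example}}

Simple $C^*$-algebras with prescribed spectra were first constructed using Jensen's diamond principle \cite{AW}, \cite{FH}. We borrow instead an idea from Tanaka's solution of Naimark's problem in ZFC \cite{Tan}. One adjoins to the CAR algebra unitaries which are determined by its elements away from a single pure state, and obtains simplicity by extending the trace. The additional task here is to do this equivariantly.

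Let $C=\bigotimes_{j\geq1}M_2$, let $C_m$ be the product of the first $m$ factors, and let $R$ be the weak closure of $C$ in the tracial representation. Put $\alpha=\bigotimes_j\Ad\operatorname{diag}(1,e^{i})$. Each non-zero power of $\alpha$ is outer on $R$, because it multiplies the central sequence of matrix units $e_{12}^{(j)}$ by a scalar different from $1$. We work in the von Neumann crossed product $R\rtimes_\alpha\Z$, where $\alpha=\Ad v$, and put $G=C^*(C,v)$. Let $u_m\in C_m$ be the diagonal unitary implementing $\alpha$ on $C_m$. Then $z_m=u_m^*v$ commutes with $C_m$ and with $v$.

Choose a set $\Sigma\subset P(C)$ containing one representative of each $\alpha$-orbit in $\widehat C$. For $\sigma\in\Sigma$, the hereditary subalgebra with unit $1-q_\sigma$ is AF. So $q_\sigma$ is the limit of a decreasing sequence of projections $p_j\in C$. Successive small unitary perturbations show that, after replacing $\sigma$ by a unitarily equivalent state, we may assume that $p_j\in\bigcup_mC_m$.

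If the orbit of the class of $\sigma$ has finite length $k$, Kadison's transitivity theorem gives a unitary $y_\sigma\in Cv^k$ with $\sigma\circ\Ad y_\sigma=\sigma$. Otherwise put $k=0$ and $y_\sigma=1$. In $G^{**}$ the unitary $y_\sigma$ commutes with $q_\sigma$. Considering each subspace $Cv^l$ separately, we get
\begin{equation}\label{isotropy}
q_\sigma Gq_\sigma\subset\overline{\operatorname{span}}\{y_\sigma^jq_\sigma:j\in\Z\},\qquad q_{\sigma'}Gq_\sigma=0\quad\text{for }\sigma'\in\Sigma\setminus\{\sigma\}.
\end{equation}

\begin{lemma}\label{unitary}
For each $\sigma\in\Sigma$ there are positive contractions $g_n\in C$ decreasing to $q_\sigma$ in $C^{**}$, and a unitary $w_\sigma\in Rv$ commuting with all $g_n$, such that
$$
w_\sigma(1-g_n)\in Cv,\qquad\|[w_\sigma,y_\sigma]g_n\|\to0.
$$
\end{lemma}
\begin{proof}
Write $y=y_\sigma$. The sequence $yp_jy^*-p_j$ tends weakly to $0$ in $C$. So we may choose convex combinations $g_n$ of successive blocks of the $p_j$, and integers $m_1<m_2<\cdots$, such that
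$$
g_ng_{n+1}=g_{n+1},\qquad g_n\in C_{m_n},\qquad\|[y,g_n]\|<2^{-n},\qquad\dist(y,C_{m_n}v^k)<2^{-n}.
$$
Write $z_{m_{n+1}}=z_{m_n}e^{ih_n}$, where $h_n\in C_{m_{n+1}}\cap C_{m_n}'$ is diagonal and self-adjoint and $\|h_n\|\leq4$. Put $t_n=e^{ih_ng_n}$. Both $z_{m_n}$ and $h_n$ commute with $C_{m_n}v^k$. Hence $\|[y,z_{m_n}]\|$ and $\|[y,t_n]\|$ are $O(2^{-n})$.

We have $t_j(1-g_n)=1-g_n$ for $j>n$. Also $g_n\to0$ strongly in $R$, since $R$ has no minimal projections. Therefore the products
$$
w^{(n)}=z_{m_n}t_nt_{n+1}\cdots
$$
converge strongly to unitaries in $Rv$. The unitary $w^{(n)}$ commutes with $g_n$, and $\|[y,w^{(n)}]\|\to0$. Put $w_\sigma=w^{(1)}$. Then
$$
w_\sigma(1-g_n)=z_{m_1}t_1\cdots t_n(1-g_n)\in Cv.
$$
Since $t_ng_{n+1}=e^{ih_n}g_{n+1}$, we have $w^{(n)}g_{n+1}=w^{(n+1)}g_{n+1}$. By induction $w_\sigma g_n=w^{(n)}g_n$. This implies that $w_\sigma g_nw_\sigma^*=g_n$, and that
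$$
\|[w_\sigma,y]g_n\|\leq\|[w^{(n)},y]\|+2\|[y,g_n]\|\to0.\qedhere
$$
\end{proof}

Put $s_\sigma=w_\sigma v^*\in R$. Let $A\subset R$ be the $C^*$-algebra generated by $C$ and all $\alpha^j(s_\sigma)$, $\sigma\in\Sigma$, $j\in\Z$. It is $\alpha$-invariant. By Lemma \ref{unitary},
$$
s_\sigma(1-\alpha(g_n))=(1-g_n)s_\sigma\in C.
$$
Suppose that a representation of $A$ has a closed $C$-invariant subspace $H'$ on which $C$ has no irreducible subrepresentation. Then $\alpha^j(g_n)\to0$ strongly on $H'$ as $n\to\infty$. So each generator of $A$, and its adjoint, acts on $H'$ as the strong limit of a sequence in $C$ that does not depend on the representation. Consequently:
\begin{itemize}
\item[($*$)] $H'$ is $A$-invariant, the action of $A$ on $H'$ is determined by that of $C$, and the two actions have the same commutant.
\end{itemize}

Let $N$ be a proper ideal in $A$. Then $C$ embeds in $A/N$, so the trace of $C$ extends to a state of $A/N$. By ($*$), its GNS representation contains the representation of $A$ on $L^2(R)$, which is faithful. Hence $N=0$, and $A$ is simple. The non-zero powers of $\alpha$ are outer on $A$, as they are outer on $A''=R$. By Kishimoto's theorem that outer actions on simple $C^*$-algebras have simple reduced crossed products \cite[Thm.~3.1]{Kis81}, $A\rtimes_\alpha\Z$ is simple.

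Finally let $\pi$ be an irreducible representation of $A$. Then $\pi|_C$ has an irreducible subrepresentation, for otherwise ($*$) would make $\pi|_C$ itself irreducible. Extend $\pi$ to an irreducible representation of $C^*(A,v)$ on a space $H\supset H_\pi$; we omit this representation from the notation. Applying a power of $v$, we find $\sigma\in\Sigma$ with $q_\sigma H\neq0$. By Lemma \ref{unitary}, $w_\sigma$ and $y_\sigma$ restrict to commuting unitaries on $q_\sigma H$.

Let $H_1\subset q_\sigma H$ be a non-zero closed subspace reducing both of them, and put $H_2=\overline{GH_1}$. By \eqref{isotropy}, $q_\sigma H_2=H_1$ and $q_{\sigma'}H_2=0$ for $\sigma'\neq\sigma$. For every $\sigma'\in\Sigma$, the operators $w_{\sigma'}^{\pm1}(1-q_{\sigma'})$ are strong limits of elements of $G$. Hence $H_2$ is invariant under all $w_{\sigma'}^{\pm1}$. These unitaries generate $C^*(A,v)$ together with $G$, so $H_2=H$ and $H_1=q_\sigma H$. It follows that $q_\sigma H=\C\xi$ is one-dimensional.

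Now $\xi$ is an eigenvector of $w_\sigma$. The identities $v=s_\sigma^*w_\sigma$ and $v^*=\alpha^{-1}(s_\sigma)w_\sigma^*$ show that $v^{\pm1}\xi\in A\xi$. Thus $\overline{A\xi}=H$. The weak closure of $A$ on $H$ contains the projection onto the cyclic vector $\xi$, so $A$ acts irreducibly on $H$. Therefore $H=H_\pi$, and $v$ implements an equivalence between $\pi$ and $\pi\circ\alpha$. This proves Theorem \ref{example}.

\begin{thebibliography}{99}

\bibitem{AEE}
B.~Abadie, S.~Eilers, and R.~Exel.
\newblock Morita equivalence for crossed products by Hilbert $C^*$-bimodules.
\newblock {\em Trans. Amer. Math. Soc.}, 350:3043--3054, 1998.

\bibitem{AAP}
C.~A. Akemann, J.~Anderson, and G.~K. Pedersen.
\newblock Excising states of $C^*$-algebras.
\newblock {\em Canad. J. Math.}, 38:1239--1260, 1986.

\bibitem{AW}
C.~Akemann and N.~Weaver.
\newblock Consistency of a counterexample to Naimark's problem.
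\newblock {\em Proc. Natl. Acad. Sci. USA}, 101:7522--7525, 2004.

\bibitem{AS}
R.~J. Archbold and J.~S. Spielberg.
\newblock Topologically free actions and ideals in discrete $C^*$-dynamical systems.
\newblock {\em Proc. Edinburgh Math. Soc.}, 37:119--124, 1994.

\bibitem{CKO}
T.~M. Carlsen, B.~K. Kwa\'sniewski, and E.~Ortega.
\newblock Topological freeness for $C^*$-correspondences.
\newblock {\em J. Math. Anal. Appl.}, 473:749--785, 2019.

\bibitem{ET}
M.~Ery\"uzl\"u Paulovicks and M.~Tomforde.
\newblock A Cuntz--Krieger uniqueness theorem for Cuntz--Pimsner algebras.
\newblock arXiv:2212.00248.

\bibitem{FH}
I.~Farah and I.~Hirshberg.
\newblock Simple nuclear $C^*$-algebras not isomorphic to their opposites.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 114:6244--6249, 2017.

\bibitem{GU}
S.~Geffen and D.~Ursu.
\newblock Simplicity of crossed products by FC-hypercentral groups.
\newblock arXiv:2304.07852.

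\bibitem{Kat1}
T.~Katsura.
\newblock A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras I, fundamental results.
\newblock {\em Trans. Amer. Math. Soc.}, 356:4287--4322, 2004.

\bibitem{Kat2}
T.~Katsura.
\newblock On $C^*$-algebras associated with $C^*$-correspondences.
\newblock {\em J. Funct. Anal.}, 217:366--401, 2004.

\bibitem{Kat3}
T.~Katsura.
\newblock Ideal structure of $C^*$-algebras associated with $C^*$-correspondences.
\newblock {\em Pacific J. Math.}, 230:107--146, 2007.

\bibitem{Kis81}
A.~Kishimoto.
\newblock Outer automorphisms and reduced crossed products of simple $C^*$-algebras.
\newblock {\em Comm. Math. Phys.}, 81:429--435, 1981.

\bibitem{Kw}
B.~K. Kwa\'sniewski.
\newblock Topological freeness for Hilbert bimodules.
\newblock {\em Israel J. Math.}, 199:641--650, 2014.

\bibitem{KM18}
B.~K. Kwa\'sniewski and R.~Meyer.
\newblock Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles.
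\newblock {\em Studia Math.}, 241:257--303, 2018.

\bibitem{KM26}
B.~K. Kwa\'sniewski and R.~Meyer.
\newblock $C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity.
\newblock arXiv:2609.27518.

\bibitem{MS}
P.~S. Muhly and B.~Solel.
\newblock Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes.
\newblock {\em J. Funct. Anal.}, 158:389--457, 1998.

\bibitem{MSu}
M.~Mukohara and Y.~Suzuki.
\newblock Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras.
\newblock arXiv:2605.21128.

\bibitem{OP}
D.~Olesen and G.~K. Pedersen.
\newblock Applications of the Connes spectrum to $C^*$-dynamical systems, III.
\newblock {\em J. Funct. Anal.}, 45:357--390, 1982.

\bibitem{Sch}
J.~Schweizer.
\newblock Dilations of $C^*$-correspondences and the simplicity of Cuntz--Pimsner algebras.
\newblock {\em J. Funct. Anal.}, 180:404--425, 2001.

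\bibitem{Tan}
R.~Tanaka.
\newblock A separably representable counterexample to Naimark's problem in ZFC.
\newblock arXiv:2609.26930.

\end{thebibliography}

\end{document}
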